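\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\D}{\dot{W}_{0}^{1,p}(\R^n)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Solutions in Lebesgue spaces: a short proof]
{A short existence proof in Lebesgue spaces for quasilinear equations
with sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Seesanea and Verbitsky on
positive solutions $u\in L^r(\R^n)$ to the equation
\[
-\Delta_p u=\sigma u^q \quad\text{in}\;\;\R^n,
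\]
where $0<q<p-1$ and $\sigma$ is a nonnegative Radon measure whose Wolff
potential satisfies an integrability condition.

The solution is the limit of one increasing sequence of finite energy
functions. This sequence is controlled by a Hardy inequality, which we
prove directly by a summation by parts over dyadic cubes. The argument
does not use the Kilpel\"ainen--Mal\'y estimates, Wolff's inequality,
or an auxiliary integral equation.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

This note concerns the problem
\begin{equation}\label{eq:p-laplacian}
\begin{cases}
-\Delta_p u=\sigma u^q,\quad u\ge 0\quad\text{in}\;\;\R^n,\\
\liminf\limits_{x\to\infty}u(x)=0,
\end{cases}
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$,
$1<p<\infty$, and $0<q<p-1$. The coefficient $\sigma$ belongs to the
class $\M^+(\R^n)$ of nonnegative Radon measures. Solutions are taken in
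the $p$-superharmonic sense, recalled in Sec.~\ref{sect:prelim}.

For $1<p<n$, the size of $\sigma$ is measured by its Wolff potential
\[
\W_{1,p}\sigma(x)=\int_0^\infty
\left[\frac{\sigma(B(x,t))}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t},
\quad x\in\R^n,
\]
through the condition
\begin{equation}\label{cond:wolff}
E:=\int_{\R^n}(\W_{1,p}\sigma)^{\frac{(\gamma+q)(p-1)}{p-1-q}}\,d\sigma
<\infty .
\end{equation}
Cao and Verbitsky \cite{CV1} showed that the case $\gamma=1$ of
\eqref{cond:wolff} characterizes the existence of a positive solution of
finite energy. General $\gamma>0$ was treated by Seesanea and Verbitsky
\cite[Theorem 1.1]{SV1}, whose result we reprove.

\begin{Thm}\label{thm:main}
Let $1<p<\infty$, $0<q<p-1$, and $\sigma\in\M^+(\R^n)$,
$\sigma\not\equiv0$.
\begin{itemize}
\item[(i)] Suppose that $p<n$, $\frac{n(p-1)}{n-p}<r<\infty$, and that
\eqref{cond:wolff} holds with $\gamma=\frac{r(n-p)-n(p-1)}{n}$. Then
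\eqref{eq:p-laplacian} has a positive $p$-superharmonic solution
$u\in L^r(\R^n)$.
\item[(ii)] If $p\ge n$, then \eqref{eq:p-laplacian} has no nontrivial
supersolution. If $p<n$ and $0<r\le\frac{n(p-1)}{n-p}$, then it has no
nontrivial supersolution in $L^r(\R^n)$.
\end{itemize}
\end{Thm}

The proof in \cite{SV1} first solves the integral equation
$v=\W_{1,p}(v^qd\sigma)$ and shows that $v\in L^r(\R^n)$ by means of
iterated potential estimates and two weight inequalities. It then returns
to \eqref{eq:p-laplacian} through the pointwise estimates of
Kilpel\"ainen and Mal\'y \cite{KM} and a construction from \cite{CV2}.
Verbitsky \cite{V2} later characterized solvability in $L^r(\R^n)$ in
terms of the intrinsic potentials of \cite{CV2}.

The work closest to ours is that of Hara and Seesanea \cite{HS}, who
allow an additional measure on the right-hand side and obtain Lorentz
norm bounds. Their proof combines Picone's inequality with Wolff's
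inequality \cite{HW}, the estimates of \cite{KM}, a weighted norm
inequality from \cite{SV1}, and a family of problems on balls. Hara
\cite{H} developed the energy method on bounded domains, with
$\W_{1,p}\sigma$ replaced in \eqref{cond:wolff} by the solution of
$-\Delta_pw=\sigma$. The link between $w$ and the Wolff potential is
again provided by \cite{KM}.

Our proof never compares a solution with a potential. The Wolff potential
is linked to the equation only by the Hardy inequality
\begin{equation}\label{inq:hardy}
\int_{\R^n}|v|^p\,\frac{d\sigma}{(\W_{1,p}\sigma)^{p-1}}
\le c\int_{\R^n}|\nabla v|^p\,dx,
\end{equation}
which we deduce from Poincar\'e's inequality and the dyadic maximal
theorem. It makes the approximate problems solvable and, together with
Sobolev's inequality, bounds their solutions. A single iteration on all
of $\R^n$, started from a multiple of the characteristic function of a
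ball, then produces the solution. Apart from textbook material, the only
result we quote is the weak continuity of the $p$-Laplacian \cite{TW},
which the proofs in \cite{SV1} and \cite{H} use as well.

Several ingredients are borrowed. Inequality \eqref{inq:hardy} is known:
in an equivalent capacitary form it is due to Verbitsky
\cite[Theorem 1.11]{V1}. The summation by parts in our proof of it is a
variant of the reduction of fractional integrals to sparse families of
cubes (see \cite{CM}), written with increments of a maximal function as
in Davis's martingale decomposition \cite{Da}. The test function and the
use of H\"older's inequality in Lemma~\ref{lem:apriori} follow
\cite[Sec.~3]{HS}; see also \cite{BO, H, SV2}. Monotone iteration
combined with weak continuity was applied to \eqref{eq:p-laplacian} in
\cite{CV1}. Our contribution is the direct proof of \eqref{inq:hardy} and
the truncated iteration, which together remove the need for the potential
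estimates listed above. The separate theorems of \cite{SV1} on the
fractional Laplacian and on Green potentials are not considered here.

Sec.~\ref{sect:prelim} lists the standard facts that we need.
Sec.~\ref{sect:solutions} contains two lemmas and the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sect:prelim}

\subsection{$p$-superharmonic functions}\label{sect:superharmonic}
A lower semicontinuous function $u\colon\R^n\to(-\infty,\infty]$,
$u\not\equiv\infty$, is $p$-superharmonic if it obeys the following
comparison principle: whenever $G$ is open and bounded, and
$h\in C(\overline G)$ is $p$-harmonic in $G$ with $h\le u$ on
$\partial G$, we have $h\le u$ in $G$. We use these facts from
\cite[Chapters 7 and 10]{HKM}.
\begin{itemize}
\item[(a)] A weak supersolution $u\in W^{1,p}_{loc}(\R^n)$ of the
$p$-Laplace equation has a $p$-superharmonic representative, and this
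representative is quasicontinuous.
\item[(b)] An inequality $u\le v$ between $p$-superharmonic functions
that holds a.e.\ holds everywhere.
\item[(c)] A $p$-superharmonic function $u\ge0$, $u\not\equiv0$, has a
positive lower bound on every ball.
\item[(d)] The limit of a nondecreasing sequence of $p$-superharmonic
functions is either $p$-superharmonic or identically infinite.
\end{itemize}

The Riesz measure $\omega[u]\in\M^+(\R^n)$ of a $p$-superharmonic
function $u$ is defined by
\[
\int_{\R^n}\varphi\,d\omega[u]
=\int_{\R^n}|Du|^{p-2}Du\cdot\nabla\varphi\,dx,
\quad\varphi\in C_0^\infty(\R^n),
\]
where $Du=\lim_{k\to\infty}\nabla\min(u,k)$. A solution to
\eqref{eq:p-laplacian} is a nonnegative $p$-superharmonic function
$u\in L^q_{loc}(\R^n,d\sigma)$ with $d\omega[u]=u^qd\sigma$ and
$\liminf_{x\to\infty}u(x)=0$. For a supersolution, the equation is
relaxed to $d\omega[u]\ge u^qd\sigma$.

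\begin{Thm}[\cite{TW}]\label{thm:TW}
If $u_j$ and $u$ are nonnegative $p$-superharmonic functions on $\R^n$
and $u_j\to u$ a.e., then
$\int\varphi\,d\omega[u_j]\to\int\varphi\,d\omega[u]$ for every
$\varphi\in C_0^\infty(\R^n)$.
\end{Thm}

\subsection{Measures of finite energy}\label{sect:energy}
Let $1<p<n$, and let $\D$ be the completion of $C_0^\infty(\R^n)$ in the
norm $\|\nabla v\|_{L^p(\R^n)}$. By Sobolev's inequality, it is embedded
in $L^{\frac{np}{n-p}}(\R^n)$. Its elements are identified with their
quasicontinuous representatives, so that every convergent sequence has a
subsequence converging outside a set of $p$-capacity zero. If $F$ is
Lipschitz and piecewise $C^1$ with $F(0)=0$, then $v\mapsto F(v)$ maps
$\D$ into itself and the chain rule holds. See
\cite[Chapters 1 and 4]{HKM} and \cite[Chapter 2]{MZ}.

Suppose that $\mu\in\M^+(\R^n)$, $1\le s<\infty$, and
\begin{equation}\label{inq:trace}
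\|\varphi\|_{L^s(\R^n,\,d\mu)}\le C\,\|\nabla\varphi\|_{L^p(\R^n)},
\quad\forall\varphi\in C_0^\infty(\R^n).
\end{equation}
By the definition of capacity and inner regularity, $\mu$ vanishes on
Borel sets of $p$-capacity zero. Hence, by Fatou's lemma,
\eqref{inq:trace} extends to all $\varphi\in\D$.

We say that $\mu$ has \emph{finite energy} if \eqref{inq:trace} holds
with $s=1$. In that case the strictly convex coercive functional
$\frac1p\int|\nabla u|^p\,dx-\int u\,d\mu$ has a minimizer $u=\U\mu$ in
$\D$, which is the unique solution in $\D$ of
\begin{equation}\label{eq:weak}
\int_{\R^n}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx
=\int_{\R^n}\varphi\,d\mu,\quad\forall\varphi\in\D.
\end{equation}
By (a), we may take $\U\mu$ to be $p$-superharmonic, and then
$\omega[\U\mu]=\mu$. For measures $\mu,\nu$ of finite energy and $t>0$,
\begin{equation}\label{eq:monotone}
\U(t\mu)=t^{\frac1{p-1}}\,\U\mu,\qquad
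\mu\le\nu\;\Longrightarrow\;0\le\U\mu\le\U\nu\;\text{ everywhere}.
\end{equation}
The first property follows from uniqueness. For the second, subtract the
two equations, test with $(\U\mu-\U\nu)_+$, and use the strict
monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ and (b). Comparison with the
zero measure gives $\U\mu\ge0$.

\section{Solutions to problem \eqref{eq:p-laplacian}}
\label{sect:solutions}

In this section $\sigma\in\M^+(\R^n)$, $\sigma\not\equiv0$, is fixed.
When $1<p<n$, we abbreviate $W=\W_{1,p}\sigma$. This function is lower
semicontinuous and everywhere positive, and we set $W^{1-p}=0$ where
$W=\infty$. The letter $c$ denotes constants depending at most on $n$,
$p$, $q$, and $\gamma$.

The first lemma is the Hardy inequality announced in the Introduction.

\begin{Lem}\label{lem:hardy}
Let $1<p<n$. Then \eqref{inq:hardy} holds for all $v\in\D$, with
$c=c(n,p)$.
\end{Lem}

\begin{proof}
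By Sec.~\ref{sect:energy}, we may assume that $v\in C_0^\infty(\R^n)$.
Put $g=|\nabla v|$. For $k\in\Z$, let $Q_k=Q_k(x)$ be the half-open
dyadic cube of side $2^k$ containing $x$, and write $f_Q$ for the
Lebesgue mean of $f$ over $Q$. The means $v_{Q_k}$ tend to $v(x)$ as
$k\to-\infty$, and to $0$ as $k\to+\infty$. By Poincar\'e's inequality,
$|v_{Q_{k-1}}-v_{Q_k}|\le c\,2^kg_{Q_k}$. Therefore
$|v(x)|\le c\sum_k2^kg_{Q_k}$.

Define
\[
m_k(x)=\sup_{i\ge k}g_{Q_i(x)},\qquad d_k=m_k-m_{k+1}\ge0 .
\]
Each $d_k$ is constant on dyadic cubes of side $2^k$. Since $m_k\to0$ as
$k\to+\infty$, we have $g_{Q_k}\le m_k=\sum_{i\ge k}d_i$ and
$\sum_kd_k=Mg$, where $M$ is the dyadic maximal operator. Changing the
order of summation gives
\[
|v(x)|\le c\sum_{k\in\Z}2^k\sum_{i\ge k}d_i(x)
=2c\sum_{i\in\Z}2^id_i(x).
\]
For $\sigma$-a.e.\ $x$, all the cubes $Q_k(x)$ have positive
$\sigma$-measure. At such points, H\"older's inequality yields
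\[
|v(x)|^p\le c\left(\sum_{k\in\Z}
\left[\frac{\sigma(Q_k)}{2^{k(n-p)}}\right]^{\frac1{p-1}}\right)^{p-1}
\sum_{k\in\Z}\frac{|Q_k|}{\sigma(Q_k)}\,d_k(x)^p .
\]
The sum in parentheses is at most $c\,W(x)$, because $Q_k\subset B(x,t)$
for $\sqrt n\,2^k<t<\sqrt n\,2^{k+1}$. Divide by $W(x)^{p-1}$ and
integrate with respect to $\sigma$. The $k$th term of the last sum is
constant on each dyadic cube $Q$ of side $2^k$ with $\sigma(Q)>0$, so
its integral over $Q$ equals $\int_Qd_k^p\,dx$. Thus
\[
\int_{\R^n}|v|^pW^{1-p}\,d\sigma
\le c\int_{\R^n}\sum_{k\in\Z}d_k^p\,dx
\le c\int_{\R^n}(Mg)^p\,dx\le c\int_{\R^n}g^p\,dx,
\]
by the maximal theorem.
\end{proof}

The second lemma is the a priori estimate. It is stated for truncations,
so that no bound on $\U\mu$ is needed in advance. Note that the relation
between $r$ and $\gamma$ in Theorem~\ref{thm:main} reads
\[
r=\frac{n(\gamma+p-1)}{n-p},\qquad\gamma>0.
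\]

\begin{Lem}\label{lem:apriori}
Assume the hypotheses of Theorem~\ref{thm:main}\,{\rm(i)}. Let $\mu$ be
a finite measure of finite energy, and let $z=\min(\U\mu,N)$, where
$0<N<\infty$. If $d\mu\le z^qd\sigma$, then
\begin{equation}\label{inq:apriori}
\|z\|_{L^r(\R^n)}^{\gamma+p-1}+\int_{\R^n}z^{\gamma+q}\,d\sigma\le c\,E.
\end{equation}
\end{Lem}

\begin{proof}
Let $u=\U\mu$, $a=\frac{\gamma+p-1}{p}$, and
$X=\int z^\gamma\,d\mu\le N^\gamma\mu(\R^n)<\infty$. For
$0<\varepsilon<N$, the functions
\[
v=(z^a-\varepsilon^a)_+,\qquad\varphi=(z^\gamma-\varepsilon^\gamma)_+
\]
are Lipschitz functions of $u$ vanishing at $0$, so they lie in $\D$.
Testing \eqref{eq:weak} with $\varphi$, we find
\begin{equation}\label{eq:test}
\int_{\R^n}|\nabla v|^p\,dx
=a^p\int_{\{\varepsilon<u<N\}}u^{\gamma-1}|\nabla u|^p\,dx
=\frac{a^p}{\gamma}\int_{\R^n}\varphi\,d\mu\le\frac{a^p}{\gamma}X .
\end{equation}
Apply Sobolev's inequality and Lemma~\ref{lem:hardy} to $v$, and let
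$\varepsilon\downarrow0$. Since $a\frac{np}{n-p}=r$, monotone convergence
gives
\begin{equation}\label{inq:both}
\|z\|_{L^r(\R^n)}^{\gamma+p-1}
+\int_{\R^n}z^{\gamma+p-1}W^{1-p}\,d\sigma\le c\,X .
\end{equation}

Set $\theta=\frac{\gamma+q}{\gamma+p-1}\in(0,1)$. By \eqref{cond:wolff},
$W<\infty$ $\sigma$-a.e., and wherever $W$ is finite,
\[
z^{\gamma+q}=\big(z^{\gamma+p-1}W^{1-p}\big)^{\theta}
\Big(W^{\frac{(\gamma+q)(p-1)}{p-1-q}}\Big)^{1-\theta}.
\]
The assumption $d\mu\le z^qd\sigma$, H\"older's inequality, and
\eqref{inq:both} now show that
\begin{equation}\label{inq:absorb}
X\le\int_{\R^n}z^{\gamma+q}\,d\sigma\le c\,X^\theta E^{1-\theta}.
\end{equation}
As $X$ is finite, $X\le c\,E$. Inserting this in \eqref{inq:both} and
\eqref{inq:absorb} proves \eqref{inq:apriori}.
\end{proof}

The two lemmas lead directly to the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with (ii), which is the classical comparison with radial
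solutions. Let $u$ be a nontrivial supersolution. By (c), $u\ge b$ on the
closed unit ball for some $b\in(0,\infty)$. Put
$\Phi(t)=\int_1^ts^{-\frac{n-1}{p-1}}\,ds$. The function
$b\,[1-\Phi(|x|)/\Phi(R)]$ is $p$-harmonic in $\{1<|x|<R\}$ and does not
exceed $u$ on the boundary of this set, hence in the set itself. Letting
$R\to\infty$, we obtain, for $|x|>1$,
\[
u(x)\ge b\quad\text{if }p\ge n,\qquad
u(x)\ge b\,|x|^{-\frac{n-p}{p-1}}\quad\text{if }p<n.
\]
The first bound contradicts $\liminf_{x\to\infty}u(x)=0$. The second
excludes $u\in L^r(\R^n)$ for $0<r\le\frac{n(p-1)}{n-p}$.

To prove (i), let $\sigma_j$, $j\in\N$, be the restriction of $\sigma$ to
\[
\Omega_j=\{x\in B(0,j)\colon W(x)\le j\}.
\]
These sets increase and cover $\sigma$-almost all of $\R^n$, by
\eqref{cond:wolff}. Each $\sigma_j$ is finite, and Lemma~\ref{lem:hardy}
gives $\int|\varphi|^p\,d\sigma_j\le c\,j^{p-1}\int|\nabla\varphi|^p\,dx$.
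By H\"older's inequality, $\sigma_j$ has finite energy, and so does
$f\,d\sigma_j$ for any bounded Borel function $f\ge0$.

Fix $k$ with $\sigma_k\not\equiv0$. By (c), $\U\sigma_k$ has a positive
lower bound on $B(0,k)$. Since $q<p-1$, there is $\delta\in(0,1]$ such
that $\delta^{\frac q{p-1}}\U\sigma_k\ge\delta$ on $B(0,k)$. Starting
from $z_k=\delta\chi_{B(0,k)}$, define for $j\ge k$
\[
d\mu_j=z_j^q\,d\sigma_j,\qquad u_j=\U\mu_j,\qquad z_{j+1}=\min(u_j,j).
\]
We have $u_k=\delta^{\frac q{p-1}}\U\sigma_k$, so the choice of $\delta$
ensures that $z_k\le z_{k+1}$. If $z_j\le z_{j+1}$, then
$\mu_j\le\mu_{j+1}$, hence $u_j\le u_{j+1}$ by \eqref{eq:monotone}, and
hence $z_{j+1}\le z_{j+2}$. Thus $u_j$ and $z_j$ increase at every point
to a common limit $u\ge u_k>0$.

Since $d\mu_j\le z_{j+1}^q\,d\sigma$, Lemma~\ref{lem:apriori} applies
with $\mu=\mu_j$, $N=j$, and $z=z_{j+1}$. Letting $j\to\infty$, we get
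\[
\|u\|_{L^r(\R^n)}^{\gamma+p-1}+\int_{\R^n}u^{\gamma+q}\,d\sigma
\le c\,E<\infty.
\]
In particular, $u\in L^q_{loc}(\R^n,d\sigma)$. Moreover, $u\in L^r(\R^n)$,
which implies that $\liminf_{x\to\infty}u(x)=0$ and, by (d), that $u$ is
$p$-superharmonic. Finally, by Theorem~\ref{thm:TW} and dominated
convergence,
\[
\int_{\R^n}\varphi\,d\omega[u]
=\lim_{j\to\infty}\int_{\Omega_j}\varphi\,z_j^q\,d\sigma
=\int_{\R^n}\varphi\,u^q\,d\sigma,
\quad\forall\varphi\in C_0^\infty(\R^n).
\]
Hence $u$ is a positive solution to \eqref{eq:p-laplacian} in
$L^r(\R^n)$.
\end{proof}

\begin{Rem}
Lemma~\ref{lem:hardy} does not involve the equation, and the proof of (i)
carries over to $\operatorname{div}\A(x,\nabla u)$ under the unweighted
structural conditions of \cite[Chapter 3]{HKM}. There $\U\mu$ is supplied
by the theory of monotone operators, and the second equality in
\eqref{eq:test} becomes an inequality with a structural constant.
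\end{Rem}

\end{document}
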